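\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\grw}{-I\times_fM^n}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\Id}{\mathbf 1}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Gk}{\overline{\Gamma}_k}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hess}{hess}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The optimal convergence condition in GRW spacetimes]
{The optimal convergence condition for uniqueness of spacelike hypersurfaces with constant higher order mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We say that a spacetime obeys the $k$-th null convergence condition if the first $k$ elementary symmetric functions of its tidal operators along null directions are nonnegative. We prove that, in a spatially closed generalized Robertson-Walker spacetime obeying this condition, a compact spacelike hypersurface with constant $k$-th mean curvature and one $k$-convex point is either a slice or a round sphere in a de Sitter region. This removes the slab hypothesis from a theorem of Al\'\i as and Colares and weakens its sectional curvature hypothesis. We also prove that the new condition is optimal. For all $n\geq3$ and $2\leq k\leq n$, every cone condition on the tidal operators which does not imply it admits counterexamples arbitrarily close to de Sitter space. In particular, the usual null convergence condition is insufficient already for $k=2$.
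\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A spatially closed generalized Robertson-Walker (GRW) spacetime is a Lorentzian warped product $\grw$ with compact Riemannian fiber $M^n$. Its slices $\{t\}\times M$ are totally umbilical, and all their mean curvatures $H_k=(f'/f)^k$ are constant. Whether constancy of one of the $H_k$ characterizes the slices has been studied since the work of Al\'\i as, Romero and S\'anchez \cite{ARS}. For $k=1$, Montiel \cite{Mo} showed that it does, apart from the round spheres of de Sitter space, under the \emph{null convergence condition} (NCC)
\[
\mathrm{Ric}_M\geq(n-1)\sup_I(ff''-f'^2)\,\langle\,,\rangle_M .
\]

For $k\geq2$ the first results concerned spacetimes of constant curvature \cite{AAR,Mo,ABC}. Al\'\i as and Colares \cite[Theorem 9.2]{AC} reached Montiel's conclusion for general fibers under two assumptions. The spacetime must obey the \emph{strong} NCC
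\[
K_M\geq\sup_I(ff''-f'^2),
\]
where $K_M$ is the sectional curvature of $M$, and the hypersurface must lie in a slab $(t_1,t_2)\times M$ on which $f'\neq0$. The slab assumption forces the existence of an elliptic point. It can be replaced by the existence of such a point when $M$ has constant curvature and $k<n$ \cite[Section 7]{AC}. Al\'\i as, Impera and Rigoli \cite{AIR} showed that an elliptic point also suffices when $(\log f)''\leq0$, with no hypothesis on $M$. These results leave a gap between a Ricci bound for $k=1$ and a sectional bound for every $k\geq2$, and they suggest the following question.
\begin{quote}
\textit{For a given $k$, what is the weakest convergence condition which guarantees uniqueness for constant $H_k$, wherever the hypersurface is located?}
\end{quote}

In this paper we answer it. Each null vector $\ell$ determines a tidal operator $T_\ell$, which is a symmetric endomorphism of the $(n-1)$-dimensional space $\ell^\perp/\ell$. The NCC says that $\tr T_\ell\geq0$, and the strong NCC says that $T_\ell\geq0$. We say that the \emph{$k$-th null convergence condition} ($k$-NCC) holds if
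\[
\sigma_1(T_\ell)\geq0,\ \ldots,\ \sigma_k(T_\ell)\geq0\qquad\text{for every null vector }\ell,
\]
that is, if the tidal operators lie in the closed G\aa rding cone $\Gk$. For $k=1$ this is the NCC. It becomes the strong NCC only when $k\geq n-1$. A point of a hypersurface is called \emph{$k$-convex} if $H_1,\ldots,H_k$ are positive there for one of the two orientations; every elliptic point is $k$-convex. In Section~\ref{s5} we prove the following (Theorem~\ref{main}).
\begin{quote}
\itshape
Let $\grw$ be a spatially closed GRW spacetime obeying the $k$-NCC, $2\leq k\leq n$. Every compact spacelike hypersurface with constant $H_k$ and a $k$-convex point is totally umbilical. It is a slice, unless it is a round sphere spanning a slab of positive constant curvature.
\end{quote}
The hypothesis on the hypersurface holds automatically in a slab on which $f'\neq0$, so this contains \cite[Theorem 9.2]{AC}. For $k=2$ it just says that $H_2$ is a positive constant.

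To state the converse, call a nonempty set $\C$ of symmetric $(n-1)\times(n-1)$ matrices a \emph{curvature cone} if it is invariant under orthogonal conjugation, under multiplication by nonnegative numbers, and under addition of positive semidefinite matrices. We do not require convexity. All the conditions above have the form $T_\ell\in\C$, and so does nonnegativity of a partial sum of the eigenvalues of $T_\ell$ (cf.\ \cite{DD}). In Section~\ref{s7} we prove the following (Theorem~\ref{sharp}).
\begin{quote}
\itshape
Let $n\geq3$, $2\leq k\leq n$, and let $\C$ be a curvature cone not contained in $\Gk$. There are metrics $g$ on $\s^n$, arbitrarily close to the round one, such that all tidal operators of $-\R\times_{\cosh}(\s^n,g)$ lie in the interior of $\C$, and this spacetime contains a compact spacelike hypersurface with constant $H_k>0$ and an elliptic point which is not totally umbilical.
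\end{quote}
Thus uniqueness holds under the condition $T_\ell\in\C$ if and only if $\C\subset\Gk$. In particular, Montiel's theorem does not extend to $H_2$ in any dimension $n\geq3$. Our examples cross the slice on which $f'=0$, and we do not claim optimality within the smaller class of hypersurfaces confined to a slab on which $f'\neq0$.

The uniqueness theorem rests on a maximum principle for a function of two points and one time (Section~\ref{s4}). The use of two-point functions together with the second variation of distance follows Andrews and Clutterbuck \cite{AnC} and Andrews and Xiong \cite{AX}. Our particular function is modelled on Alexandrov reflection in de Sitter space. For the examples we treat the metric of the fiber as the unknown (Section~\ref{s6}). There we borrow the idea of slowly deforming the cross section of a cone, as in Colding and Naber \cite{CN}, and that of prescribing an average by reparametrizing loops, as in convex integration \cite{Gr}.

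\section{Preliminaries}
\label{s2}

Throughout, $I$ is an open interval, $M^n$ is compact and connected, and $\grw$ carries the metric $-dt^2+f(t)^2\langle\,,\rangle_M$. Hypersurfaces are smooth, connected, immersed and without boundary. Let $\Sigma$ be a spacelike hypersurface with Gauss map $N$, shape operator $A$ and height function $h=t|_\Sigma$. We put $W=-A$, so that the convention of \cite{AC} reads
\[
\binom nkH_k=\sigma_k(W).
\]
Here $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. A point is elliptic if $W>0$ there for one choice of $N$.

We need some standard algebraic facts \cite{Ga,CNS}. Let $\Sym(m)$ be the space of symmetric $m\times m$ matrices, with identity $\Id$. For $1\leq k\leq m$ the set
\[
\Gamma_k=\{X\in\Sym(m):\sigma_1(X)>0,\ldots,\sigma_k(X)>0\}
\]
is a convex cone and a connected component of $\{\sigma_k>0\}$. Its closure is $\Gk=\{\sigma_1\geq0,\ldots,\sigma_k\geq0\}$. We use this last formula also for $k=m+1$, with $\sigma_{m+1}=0$. For $X\in\Gamma_k$ the Newton transformation $P_{k-1}(X)$, which is the gradient of $\sigma_k$ at $X$, is positive definite. G\aa rding's inequality states that
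\[
\tr(P_{k-1}(X)Y)\geq k\,\sigma_k(X)^{1-1/k}\sigma_k(Y)^{1/k}\qquad(X\in\Gamma_k,\ Y\in\Gk),
\]
with equality for $Y=X$. Consequently,
\begin{equation}
\label{garding}
\tr\big(P_{k-1}(X)(X-Y-E)\big)\leq0
\end{equation}
whenever $X,Y\in\Gamma_k$, $\sigma_k(X)=\sigma_k(Y)$ and $E\in\Gk$. If $\Sigma$ has constant $H_k$ and a $k$-convex point, then by connectedness $W\in\Gamma_k$ everywhere, for the appropriate $N$.

If $\Sigma$ is compact, its projection onto $M$ is a finite covering. Let $g$ be the pullback of $\langle\,,\rangle_M$ to $\Sigma$. Introduce the conformal time $\tau$ by $d\tau=dt/f$, and regard $\psi=1/f$ as a function of $\tau$. Then
\begin{equation}
\label{psi}
\psi'=-f'/f,\qquad\psi''=-(ff''-f'^2)\psi,
\end{equation}
and $\Sigma$ is the graph of $u=\tau(h)$ in the metric $\psi^{-2}(-d\tau^2+g)$. From now on gradients, Hessians and distances refer to $g$. We have $|\nabla u|<1$, and we put
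\[
\gamma=(1-|\nabla u|^2)^{-1/2},\qquad g_u=g-du^2 .
\]
In the product metric the graph has induced metric $g_u$, future unit normal $\gamma(\partial_\tau+\nabla u)$ and second fundamental form $\gamma\nabla^2u$. After the conformal change we obtain, for the future-pointing Gauss map,
\begin{equation}
\label{shape}
g_u(W\cdot,\cdot)=\gamma\big(\psi(u)\nabla^2u-\psi'(u)g_u\big).
\end{equation}

\section{The $k$-th null convergence condition}
\label{s3}

For a unit vector $v$ tangent to $M$, let $R_v$ be the Jacobi operator on $v^\perp$, so that $\langle R_v\xi,\xi\rangle_M=K_M(v\wedge\xi)$ for unit $\xi\perp v$. The tidal operator $T_\ell$ is the Jacobi operator of the spacetime in the null direction $\ell$, acting on $\ell^\perp/\ell$. Every null vector is a multiple of some $\ell=f\partial_t+v$, and the curvature formula for warped products (see \cite[Section 6]{AC}) gives
\begin{equation}
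\label{tidal}
T_\ell=R_v-(ff''-f'^2)\Id\qquad\text{on }v^\perp\cong\ell^\perp/\ell .
\end{equation}
Hence the $k$-NCC holds if and only if $\kappa=\sup_I(ff''-f'^2)$ is finite and
\begin{equation}
\label{kncc}
R_v-\kappa\Id\in\Gk\qquad\text{for every unit vector }v .
\end{equation}
For $k=2$ the condition is $\overline{\mathrm{Ric}}(\ell,\ell)\geq\|T_\ell\|$, where $\|\cdot\|$ is the Hilbert-Schmidt norm.

As an example, take $M=\s^p\times\s^p$ with $p>k$. Each $R_v$ is positive semidefinite and has at least $p-1$ eigenvalues not less than $1/2$. These operators form a compact subset of $\Gamma_k$, so \eqref{kncc} holds for $f(t)=\cosh(\sqrt\kappa\,t)$ with $\kappa>0$ small. This spacetime satisfies neither the strong NCC nor $(\log f)''\leq0$.

\section{A two-point function for spacelike graphs}
\label{s4}

The aim of this section is the following result.

\begin{proposition}
\label{twopoint}
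Let $(\Sigma^n,g)$ be compact and connected, with $R_v-\Id\in\Gk$ for all unit vectors $v$. Let $u$ be a nonconstant smooth function with $|\nabla u|<1$, and let $\psi>0$ satisfy $\psi''+\psi\geq0$. Suppose that the operator $W$ in \eqref{shape} lies in $\Gamma_k$ and that $\sigma_k(W)$ is constant. Then $(\Sigma,g)$ is the unit sphere, and $\psi''+\psi=0$ on $u(\Sigma)$.
\end{proposition}

We begin with two elementary lemmas. Let $a,b>0$ and $a+b<l\leq\pi$. There is a unique $\Lambda>1$ for which the function
\[
\G(a,b)=\cos a\cos b-\Lambda\sin a\sin b
\]
takes the value $\cos l$ at the given point. Keeping $\Lambda$ fixed, put $q=\sqrt{\Lambda^2-1}$ and
\begin{gather*}
S_1=-\G_a=\sin a\cos b+\Lambda\cos a\sin b,\qquad
S_2=-\G_b=\cos a\sin b+\Lambda\sin a\cos b,\\
\gamma_1=\frac{S_1}{q\sin b},\qquad\gamma_2=\frac{S_2}{q\sin a},\qquad
s_1=\frac{\sin l}{q\sin b},\qquad s_2=\frac{\sin l}{q\sin a}.
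\end{gather*}
For $0<t<\pi$ we also write
\begin{equation}
\label{J}
J_t(\alpha_1,\alpha_2)=\frac{(\alpha_1^2+\alpha_2^2)\cos t-2\alpha_1\alpha_2}{\sin t}
=\frac{(\alpha_1-\alpha_2)^2}{\sin t}-(\alpha_1^2+\alpha_2^2)\tan\frac t2 .
\end{equation}
This equals $\int_0^t(j'^2-j^2)$, where $j''+j=0$, $j(0)=\alpha_1$ and $j(t)=\alpha_2$.

\begin{lemma}
\label{trig}
We have $S_i>0$ and $\gamma_i^2=1+s_i^2$. If $l<\pi$, the function $D=\arccos\G$ satisfies $D_a=\gamma_1/s_1$ and $D_b=\gamma_2/s_2$, and its second derivative in the direction $(\alpha_1s_1,\alpha_2s_2)$ is $-J_l(\alpha_1,\alpha_2)$.
\end{lemma}

\begin{proof}
The expression $S_2\sin b=\cos a-\cos b\cos l$ is affine in $\cos l\in[-1,\cos(a+b)]$. Its values at the endpoints are $\cos a+\cos b>0$ and $\sin b\sin(a+b)>0$, so $S_2>0$. The identity $S_2^2+\G^2=1+q^2\sin^2a$ gives $\gamma_2^2=1+s_2^2$. The case $i=1$ is symmetric, and the formulas for $D_a,D_b$ are immediate.

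Next, $S_1S_2=\G\G_{ab}+\Lambda$ and $\Lambda\G+\G_{ab}=-q^2\sin a\sin b$. These identities give
\[
\gamma_1\gamma_2\cos l+s_1s_2\G_{ab}=-1 .
\]
Differentiate $\cos D=\G$ twice in the given direction. Since $\G_{aa}=\G_{bb}=-\cos l$, we get
\begin{align*}
-D''\sin l&=\big((\alpha_1\gamma_1+\alpha_2\gamma_2)^2-\alpha_1^2s_1^2-\alpha_2^2s_2^2\big)\cos l
+2\alpha_1\alpha_2s_1s_2\G_{ab}\\
&=(\alpha_1^2+\alpha_2^2)\cos l-2\alpha_1\alpha_2 .\qedhere
\end{align*}
\end{proof}

\begin{lemma}
\label{convex}
Let $\psi>0$ satisfy $\psi''+\psi\geq0$ on $[\tau-a,\tau+b]$. Use the subscripts $0,1,2$ for its values and derivatives at $\tau$, $\tau-a$, $\tau+b$. If
\begin{equation}
\label{stat}
\cot a-\cot b=2\psi_0'/\psi_0,
\end{equation}
then
\[
\Xi:=\gamma_2\psi_2'-\gamma_1\psi_1'
-\frac{\cos l}q\Big(\frac{\psi_1}{\sin b}+\frac{\psi_2}{\sin a}\Big)
+\frac2q\sqrt{\frac{\psi_1\psi_2}{\sin a\sin b}}\ \geq\ 0 .
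\]
Equality implies that $\psi''+\psi=0$ on $[\tau-a,\tau+b]$.
\end{lemma}

\begin{proof}
The numbers
\begin{align*}
m_1&=\int_0^a(\psi''+\psi)(\tau-t)\sin t\,dt=\psi_0-\psi_1\cos a-\psi_1'\sin a,\\
m_2&=\int_0^b(\psi''+\psi)(\tau+t)\sin t\,dt=\psi_0-\psi_2\cos b+\psi_2'\sin b
\end{align*}
are nonnegative. We use them to eliminate $\psi_1'$ and $\psi_2'$. We have $S_2\cos b-\cos l\sin b=\Lambda\sin a$, the symmetric identity for $S_1$, and $S_1+S_2=(1+\Lambda)\sin(a+b)$. With $y_1=\psi_1/\sin a$ and $y_2=\psi_2/\sin b$, it follows that
\[
q\,\Xi=\frac{S_1m_1+S_2m_2}{\sin a\sin b}+\Lambda(y_1+y_2)+2\sqrt{y_1y_2}-(1+\Lambda)\psi_0(\cot a+\cot b).
\]
Since $a,b<\pi$, we have $\psi(\tau+t)\geq\psi_0\cos t+\psi_0'\sin t$ on $[-a,b]$. By \eqref{stat}, both $y_1$ and $y_2$ are therefore at least $\frac12\psi_0(\cot a+\cot b)>0$. Hence the last three terms have nonnegative sum, and $\Xi=0$ forces $m_1=m_2=0$.
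\end{proof}

\begin{proof}[Proof of Proposition~\ref{twopoint}]
Since $\mathrm{Ric}\geq(n-1)g$, the diameter of $\Sigma$ is at most $\pi$. For a triple $(x,y,\tau)$ with $u(x)<\tau<u(y)$, write $a=\tau-u(x)$, $b=u(y)-\tau$ and $d=d(x,y)$, and define
\[
Z(x,y,\tau)=\frac{\sin a\sin b}{\psi(\tau)^2\big(\cos(a+b)-\cos d\big)} .
\]
Below, $c$ and $C$ are positive constants which depend only on $g$, $u$, $\psi$ and $k$. Since $a+b\leq d\max|\nabla u|$, we have $\cos(a+b)-\cos d\geq cd^2$. So $Z$ is positive and bounded.

We claim that $\sup Z$ is attained at a triple with $d=\pi$. Suppose it is not. For $x\neq y$ the function $Z$ extends continuously by zero to $ab=0$. By compactness, there is $d_1<\pi$ such that $Z$ stays bounded away from $\sup Z$ on $\{d\geq d_1\}$. Steps 1--3 derive a contradiction from this.

\smallskip
\emph{Step 1: a perturbation.} Let $\nu$ be a large number, to be chosen at the end, and put
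\[
\vartheta(t)=t-\ep(e^{\nu t}-1-\nu t).
\]
We take $\ep>0$ so small that $1-\vartheta'(\pi)\leq\delta_0$, where $\delta_0$ is a small constant independent of $\nu$. For $0<d\leq\pi$, with $\delta=1-\vartheta'(d)$,
\begin{equation}
\label{theta}
0<\delta\leq\delta_0,\qquad0\leq d-\vartheta(d)\leq\delta d,\qquad\vartheta''(d)\leq-\nu\delta .
\end{equation}
Define $Z_\vartheta$ like $Z$, with $\cos\vartheta(d)$ in place of $\cos d$. Then $Z\leq Z_\vartheta\leq(1+C\delta_0)Z$.

Since $ab\leq(a+b)^2/4$, we have
\[
\limsup_{d\to0}Z_\vartheta\leq Z_*:=\max_\Sigma\frac{|\nabla u|^2}{2\psi(u)^2(1-|\nabla u|^2)} .
\]
Let $Z_*$ be attained at $x_0$, and write $\nabla u(x_0)=pe$ with $p>0$ and $|e|=1$. For $x=\exp(-te)$, $y=\exp(te)$ and $\tau=(u(x)+u(y))/2$, Taylor expansion gives
\[
Z_\vartheta=\frac{p^2}{2\psi(u(x_0))^2(1-p^2-2\ep\nu^2t)}\,(1+O(t^2)).
\]
This exceeds $Z_*$ for small $t>0$. Hence $Z_\vartheta$ attains its maximum at some triple $(x,y,\tau)$, and $0<d<d_1$ there if $\delta_0$ is small.

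We fix this triple and use the notation of the two lemmas, with $l=\vartheta(d)$. Differentiation in $\tau$ gives \eqref{stat}. Since $\Lambda=1+(\psi(\tau)^2\max Z_\vartheta)^{-1}$, we have $c\leq q\leq C$. Also $\sin a\sin b\geq cd^2$, so that $\sin a$, $\sin b$ and $\sin l$ all lie in $[cd,d]$. By \eqref{stat},
\[
\Big|\frac1{\sin a}-\frac1{\sin b}\Big|\leq|\cot a-\cot b|\leq C .
\]
Therefore $s_i$, $\gamma_i$ and $\alpha_i:=\sqrt{\psi_is_i}$ lie in $[c,C]$, and $|\alpha_1-\alpha_2|\leq Cd$. Write $J_t=J_t(\alpha_1,\alpha_2)$. From \eqref{J}, \eqref{theta} and Lemma~\ref{convex} we obtain
\begin{equation}
\label{Jest}
|J_l|\leq C,\qquad|J_d-J_l|\leq C\delta,\qquad\gamma_2\psi_2'-\gamma_1\psi_1'-J_l=\Xi\geq0 .
\end{equation}

\smallskip
\emph{Step 2: variations of a geodesic.} Take a minimizing unit speed geodesic from $x$ to $y$, with a parallel orthonormal frame $e_1,\ldots,e_n$ whose first vector is its velocity. Consider any smooth variation of it, with endpoints $x_t,y_t$ and length $L(t)$. Since $L(t)\geq d(x_t,y_t)$, the maximality of $Z_\vartheta$ gives
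\begin{equation}
\label{touch}
\vartheta(L(t))-D\big(\tau-u(x_t),u(y_t)-\tau\big)\geq0
\end{equation}
for small $t$, with equality at $t=0$. The left side is smooth even if $y$ is a cut point of $x$. Its first derivative vanishes for all variations, so
\begin{equation}
\label{grad}
\nabla u(x)=\vartheta'\frac{s_1}{\gamma_1}e_1,\qquad\nabla u(y)=\vartheta'\frac{s_2}{\gamma_2}e_1 .
\end{equation}
Here and below the derivatives of $\vartheta$ are evaluated at $d$.

Given $\xi=(\xi_1,\xi')\in\R\times\R^{n-1}$, identify $\xi'$ with a parallel normal field, and put
\[
v_1=-\gamma_1\xi_1e_1+\xi'\in T_x\Sigma,\qquad v_2=\gamma_2\xi_1e_1+\xi'\in T_y\Sigma .
\]
Let $j''+j=0$, with $j(0)=\alpha_1$ and $j(d)=\alpha_2$. Let $V$ be the field along the geodesic with end values $\alpha_1v_1$ and $\alpha_2v_2$, affine tangential part, and normal part $j\xi'$. For the variation $\exp(tV)$ we have
\[
L'(0)=(\alpha_1\gamma_1+\alpha_2\gamma_2)\xi_1,\qquad
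L''(0)=J_d|\xi'|^2-\langle E\xi,\xi\rangle,
\]
where, in the parallel frame,
\[
E=0\oplus\int_0^dj^2(R_{e_1}-\Id) .
\]
Since $\Gk$ is a closed convex cone, the curvature hypothesis gives $E\in\Gk$. By \eqref{grad}, the arguments of $D$ in \eqref{touch} have initial velocity $\vartheta'\xi_1(\alpha_1s_1,\alpha_2s_2)$. By Lemma~\ref{trig}, the second derivative of \eqref{touch} yields
\begin{multline}
\label{second}
0\leq\gamma_1\psi_1\nabla^2u(v_1,v_1)-\gamma_2\psi_2\nabla^2u(v_2,v_2)-\vartheta'\langle E\xi,\xi\rangle\\
+\vartheta'J_d|\xi'|^2+\vartheta'^2J_l\,\xi_1^2+\vartheta''(\alpha_1\gamma_1+\alpha_2\gamma_2)^2\xi_1^2 .
\end{multline}

\smallskip
\emph{Step 3: the contradiction.} Let $W_1$ and $W_2$ be the matrices of $W$ at $x$ and $y$ in the $g_u$-orthonormal frames $(-\gamma(x)e_1,e_2,\ldots,e_n)$ and $(\gamma(y)e_1,e_2,\ldots,e_n)$. By \eqref{grad}, $\gamma(x)$ and $\gamma(y)$ differ from $\gamma_1$ and $\gamma_2$ by at most $C\delta$. So \eqref{shape} gives
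\[
\big|\gamma_i\psi_i\nabla^2u(v_i,v_i)-\langle W_i\xi,\xi\rangle-\gamma_i\psi_i'|\xi|^2\big|\leq C\delta|\xi|^2 .
\]
Substituting this into \eqref{second}, and using \eqref{theta} and \eqref{Jest}, we find
\[
\langle(W_1-W_2-\vartheta'E)\xi,\xi\rangle\geq c\nu\delta\,\xi_1^2-C\delta|\xi|^2\qquad\text{for all }\xi .
\]
The eigenvalues of $P_{k-1}(W_1)$ lie in $[c,C]$, because $\Sigma$ is compact. Taking the trace against this matrix and applying \eqref{garding}, we get $0\geq(c\nu-C)\delta$. The constants do not depend on $\nu$, so this is false for large $\nu$. The claim is proved.

\smallskip
\emph{Step 4: the antipodal case.} Let $(x,y,\tau)$ maximize $Z$, with $d=\pi$. By Cheng's theorem \cite{Ch}, a complete manifold with $\mathrm{Ric}\geq(n-1)g$ and diameter $\pi$ is the unit sphere. So $(\Sigma,g)=\s^n\subset\R^{n+1}$ and $y=-x$. We use the lemmas with $l=\pi$. Then $\gamma_1=\gamma_2=1$, condition \eqref{stat} holds, and
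\begin{equation}
\label{anti}
\G\big(\tau-u(x'),u(y')-\tau\big)\geq\langle x',y'\rangle\qquad\text{whenever }u(x')<\tau<u(y'),
\end{equation}
with both sides equal to $-1$ at $(x,y)$. Since $S_1,S_2>0$ and the right side is never less than $-1$, the function $u$ omits the values slightly above $u(y)$ and those slightly below $u(x)$. Thus $u(\Sigma)=[u(x),u(y)]$, and $\nabla u$ vanishes at $x$ and $y$.

Put $\beta_i=\sqrt{\psi_i/S_i}$. For a unit vector $\xi\perp x$, let $x_t$ and $y_t$ be the geodesics from $x$ and $y$ with velocities $\beta_1\xi$ and $\beta_2\xi$. Then $\langle x_t,y_t\rangle=-\cos((\beta_1+\beta_2)t)$, and the second derivative of \eqref{anti} gives
\[
\psi_1\nabla^2u_x(\xi,\xi)-\psi_2\nabla^2u_y(\xi,\xi)\geq(\beta_1+\beta_2)^2 .
\]
By \eqref{shape}, this says that $W(x)-W(y)\geq\Xi\,\Id$ on $x^\perp$. Now \eqref{garding} forces $\Xi\leq0$, and Lemma~\ref{convex} completes the proof.
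\end{proof}

\section{Umbilicity under the $k$-th null convergence condition}
\label{s5}

\begin{theorem}
\label{main}
Let $\grw$ be a spatially closed GRW spacetime obeying the $k$-th null convergence condition, where $2\leq k\leq n$. Let $\Sigma$ be a compact spacelike hypersurface with constant $H_k$ which has a $k$-convex point. Then $\Sigma$ is totally umbilical. Moreover, it is a slice $\{t_0\}\times M$ with $f'(t_0)\neq0$, unless the slab $h(\Sigma)\times M$ has positive constant sectional curvature and $\Sigma$ is a round sphere.
\end{theorem}

If $f'(h)$ has no zeros, then \eqref{shape} shows that a minimum or a maximum point of $h$ is elliptic; this is \cite[Lemma 5.3]{AC}. If $H_2>0$, then $H_1^2\geq H_2$ shows that every point is $2$-convex. This gives two consequences.

\begin{corollary}
Under the $k$-NCC, the conclusion of Theorem~\ref{main} holds for every compact spacelike hypersurface with constant $H_k$ which lies in a slab where $f'\neq0$.
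\end{corollary}

\begin{corollary}
If $\overline{\mathrm{Ric}}(\ell,\ell)\geq\|T_\ell\|$ for all null vectors $\ell$, the conclusion of Theorem~\ref{main} holds for every compact spacelike hypersurface with positive constant $H_2$.
\end{corollary}

The $k$-convex point cannot simply be omitted. If $f=1$ and $M$ is a flat torus, the spacelike graph of any function of one coordinate has $H_k=0$ for all $k\geq2$.

\begin{proof}[Proof of Theorem~\ref{main}]
Reversing time if necessary, we may assume that $W\in\Gamma_k$ for the future-pointing Gauss map. A slice has $W=(f'/f)\Id$, so the statement is clear if $u$ is constant.

Suppose first that $\kappa\leq0$. This is the situation of \cite{AIR}, and we include the short argument. By \eqref{psi}, $-\psi'$ is nonincreasing. Put $\lambda=H_k^{1/k}$, so that $0<\lambda\leq H_1$. At a maximum point of $u$, \eqref{shape} gives $\lambda\leq-\psi'(\max u)$. At a minimum point it gives $W\geq-\psi'(\min u)\Id>0$, and so $\lambda\geq-\psi'(\min u)$. Hence $-\psi'(u)\equiv\lambda$, and
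\[
\psi(u)\tr_{g_u}\nabla^2u=n(H_1/\gamma-\lambda)\geq-n\lambda|\nabla u|^2 .
\]
By the strong maximum principle, $u$ is constant.

Now suppose that $\kappa>0$ and that $u$ is not constant. Multiplying $\langle\,,\rangle_M$ by $\kappa$ and dividing $f$ by $\sqrt\kappa$, we may assume that $\kappa=1$. By \eqref{psi} and \eqref{kncc}, Proposition~\ref{twopoint} applies. Thus $(\Sigma,g)$ is the unit sphere, and $\psi$ is a positive multiple of $\cos(\tau-\tau_0)$ on $u(\Sigma)$, for some $\tau_0$. So the slab has positive constant curvature. After rescaling, we may regard $\Sigma$ as a hypersurface of de Sitter space $-\R\times_{\cosh}\s^n$. It remains to show that it is totally umbilical, since it is then a round sphere.

If $k<n$, we argue as in \cite[Section 7]{AC}. With $K=f\partial_t$, the Minkowski formulae in de Sitter space \cite{AAR} are
\[
\int_\Sigma\big(f'(h)H_j+\langle N,K\rangle H_{j+1}\big)\,d\Sigma=0,\qquad0\leq j\leq n-1 .
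\]
The cases $j=0$ and $j=k$ give $\int_\Sigma\langle N,K\rangle(H_1H_k-H_{k+1})\,d\Sigma=0$. Newton's inequalities give $H_{k+1}/H_k\leq\cdots\leq H_2/H_1\leq H_1$. Since $\langle N,K\rangle<0$, all of these are equalities. Hence $H_2=H_1^2$, and $\Sigma$ is totally umbilical.

If $k=n$, view de Sitter space as a hyperquadric in Minkowski space. The Gauss map immerses $\Sigma$ in $\mathbb H^{n+1}$, with shape operator $W^{-1}>0$ for a suitable normal. A compact locally strictly convex hypersurface of $\mathbb H^{n+1}$, $n\geq2$, is embedded \cite{Al}. A compact embedded hypersurface of $\mathbb H^{n+1}$ with constant Gauss-Kronecker curvature is a geodesic sphere \cite{MR}. So $W$ is a multiple of the identity.
\end{proof}

\section{Infinitesimal deformations of the round sphere}
\label{s6}

In this section $n\geq3$, $m=n-1$ and $2\leq k\leq n$. We fix a curvature cone $\C\subset\Sym(m)$ which is not contained in $\Gk$. Its interior $\C^\circ$ contains the positive definite matrices. It is invariant under conjugation, positive scaling and addition of positive semidefinite matrices.

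Write the round metric of $\s^n$ as $g_0=dr^2+\sin^2r\,g_{\s^m}$, and let $w=-\cos r$. We denote by $\hess$ the Hessian viewed as an endomorphism, so that $\hess_{g_0}w+w\Id=0$. Given a symmetric tensor $\mathfrak b$, put $g_\ep=g_0+\ep\mathfrak b$ and
\[
\mathcal L\mathfrak b=\frac d{d\ep}\Big|_{0}\hess_{g_\ep}w,\qquad
\E(v\wedge\xi)=\frac d{d\ep}\Big|_{0}\big(K_{g_\ep}(v\wedge\xi)-1\big)|v\wedge\xi|^2_{g_\ep}.
\]
Thus $\E$ is the quadratic form of an algebraic curvature tensor which depends linearly on $\mathfrak b$. Its Jacobi operators are given by $\langle\E_v\xi,\xi\rangle=\E(v\wedge\xi)$ for $\xi\perp v$. The following is the first order version of our counterexample.

\begin{proposition}
\label{linear}
There are a smooth symmetric tensor $\mathfrak b$ on $\s^n$ and a constant $v_0$ such that:
\begin{enumerate}
\item $B=v_0\Id+\mathcal L\mathfrak b$ lies in $\Gamma_k$ and satisfies $\sigma_k(B)=\binom nk$ everywhere;
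\item $B=\Id$ at the poles, and at some point $B$ is not a multiple of $\Id$;
\item $\E_v\in\C^\circ$ for every unit vector $v$.
\end{enumerate}
\end{proposition}

We look for $\mathfrak b$ in the form
\[
\mathfrak b=2\alpha\,dr^2+2\sin^2r\;\eta,
\]
where $\alpha(r,\cdot)$ is a function and $\eta(r,\cdot)$ is a symmetric tensor on $\s^m$. We identify tensors with endomorphisms by means of $g_{\s^m}$, and from now on $D$ denotes the connection of $\s^m$. We also use the variable $s=\log\tan(r/2)$, and a dot stands for $\partial_s=\sin r\,\partial_r$. In an orthonormal frame starting with $\partial_r$, let $B_{00}$, $B_{0*}$ and $B^\top$ be the radial, mixed and tangential blocks of $B$.

\begin{lemma}
\label{formulas}
Away from the poles,
\begin{gather}
\label{B}
B_{00}=v_0-2\alpha\cos r-\dot\alpha,\qquad B_{0*}=-D\alpha,\qquad B^\top=(v_0-2\alpha\cos r)\Id+\dot\eta,\\
\label{radial}
\sin^2r\;\E_{\partial_r}=\cos r\,(B_{00}\Id-B^\top)-\dot B^\top-D^2\alpha .
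\end{gather}
If $\alpha=\alpha(r)$ and $\eta=\varphi(r)\Id$, then $\E$ is diagonal on bivectors. Its eigenvalue is a function $e(r)$ on radial planes and $\Theta(r)/\sin^2r$ on tangential planes, where
\begin{equation}
\label{Theta}
\Theta=2(\alpha\cos^2r-\varphi-\dot\varphi\cos r),\qquad\partial_r\Theta=2e\sin r\cos r .
\end{equation}
\end{lemma}

\begin{proof}
We compute modulo $\ep^2$. The level sets of $r$ have unit normal $\mathbf n=(1-\ep\alpha)\partial_r$ and Weingarten map $\mathcal A=\cot r\,\Id+\ep(\partial_r\eta-\alpha\cot r\,\Id)$. Also $|\nabla w|=(1-\ep\alpha)\sin r$. The Hessian of $w$ satisfies $\nabla^2w(\mathbf n,\cdot)=d|\nabla w|$, and its tangential block is $|\nabla w|\mathcal A$. This gives \eqref{B}. The Riccati equation
\[
R_{\mathbf n}=-(1-\ep\alpha)\partial_r\mathcal A-\mathcal A^2-\ep\sin^{-2}r\,D^2\alpha
\]
gives
\[
\E_{\partial_r}=-\partial_r^2\eta-2\cot r\,\partial_r\eta+(\cot r\,\partial_r\alpha-2\alpha)\Id-\sin^{-2}r\,D^2\alpha,
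\]
which is \eqref{radial} in view of \eqref{B}. The formula for $\Theta$ is the Gauss equation of the level sets, and the last identity follows by differentiation.
\end{proof}

For $X\in\Gamma_{k-1}\subset\Sym(m)$, define
\[
G(X)=\frac{\binom nk-\sigma_k(X)}{\sigma_{k-1}(X)} .
\]
The matrix $G(X)\oplus X$ has $\sigma_k=\binom nk$. It lies in $\Gamma_k$, as one sees by increasing its first entry to infinity. For $\mu>0$,
\begin{equation}
\label{Gmu}
G(\mu\Id)-\mu=\frac nk\,\frac{1-\mu^k}{\mu^{k-1}} .
\end{equation}
The next lemma is the only place where we use $\C\not\subset\Gk$.

\begin{lemma}
\label{path}
There is a smooth path $X:[s_1,s_2]\to\Gamma_{k-1}$, not consisting only of multiples of $\Id$, such that
\[
Y:=G(X)\Id-X-\dot X\in\C^\circ .
\]
Near $s_1$ it satisfies $X=\frac12\Id$. Near $s_2$ it satisfies $X=\mu(s)\Id$, with $\mu>1$ and $Y>0$.
\end{lemma}

\begin{proof}
The open set $\C^\circ\setminus\Gk$ is nonempty, so it contains a diagonal matrix $E$ with distinct eigenvalues. We first construct a piecewise smooth path with $Y>0$ from $\frac12\Id$ to a non-scalar matrix $X_1$ such that $X_1-2\cdot\Id\in\C^\circ$.

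Let $U=\{X\in\Gamma_{k-1}:X<G(X)\Id\}$. Any path in $U$ has $Y>0$ when traversed slowly enough. Since $G(tX)\geq tG(X)$ for $0<t\leq1$, we have $tU\subset U$ for these $t$. Moreover, $U$ contains all sufficiently small elements of the convex cone $\Gamma_{k-1}$. So the open set $U$ is connected, and it contains $\frac12\Id$ by \eqref{Gmu}.

If $k=n$, then $E$ has a negative entry, say the first. After scaling, this entry is less than $-2$. Take $X_1=\mathrm{diag}(\delta,t,\ldots,t)$. Choose $t$ so large that $X_1-2\cdot\Id\geq E$, and then $\delta>0$ so small that $G(X_1)=1/(\delta t^{m-1})>t>\delta$. Then $X_1\in U$, as required.

If $k\leq m$, put $E_x=E+x\Id$. The polynomial $\sigma_j(E_x)$ is a positive multiple of the $(m-j)$-th derivative of $\det E_x$. By Rolle's theorem the roots of these polynomials are real and simple, and they interlace strictly. Let $x_j$ be the largest root of $\sigma_j(E_x)$. Then $x_1<\cdots<x_k$, and $x_k>0$ because $E\notin\Gk$. For $x\in(x_{k-1},x_k)$ we have $E_x\in\Gamma_{k-1}$ and
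\[
G_0(x):=-\frac{\sigma_k(E_x)}{\sigma_{k-1}(E_x)}>0,\qquad G(tE_x)>tG_0(x)\quad\text{for all }t>0 .
\]
Also $G_0(x)\to\infty$ as $x\downarrow x_{k-1}$. Choose $x_{k-1}<x'<x''<x_k$ with $G_0(x')\Id>E_{x'}$ and $x''>0$. Then $tE_{x'}\in U$ for all $t>0$, and $E_{x''}\in\C^\circ$. With $\nu=\min_{[x',x'']}G_0$, go from $\frac12\Id$ to $tE_{x'}$ inside $U$, and continue along
\[
X(s)=te^{-s}E_{x'+\nu s},\qquad0\leq s\leq(x''-x')/\nu .
\]
On this piece $Y=(G(X)-te^{-s}\nu)\Id>0$. For large $t$ its endpoint $X_1$ is a large multiple of $E_{x''}$, so $X_1-2\cdot\Id\in\C^\circ$.

In either case, follow next the segment from $X_1$ to $2\cdot\Id$ at high speed. Along it, $Y$ is a large multiple of $X_1-2\cdot\Id$ plus a bounded term, so $Y\in\C^\circ$. Finish with a short piece $\mu(s)\Id$ on which $\mu$ decreases from $2$ so fast that $Y>0$. At each corner, one of the two one-sided values of $Y$ is positive definite and the other lies in $\C^\circ$. The segment between them therefore lies in $\C^\circ$. Since $Y$ is affine in $\dot X$, smoothing the corners on short intervals preserves the condition.
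\end{proof}

\begin{proof}[Proof of Proposition~\ref{linear}]
We prescribe $B$ and the nonradial part $\alpha_1$ of $\alpha$, and then recover $\mathfrak b$ from \eqref{B}.

We need a parametrization of the equation in (1). Let $\lambda\in\R$, with $\lambda>0$ if $k=n$. Let $z\in\R^m$, and let $Q\in\Sym(m)$ be traceless. The matrix
\[
\begin{pmatrix}\lambda&z^t\\z&Q+t\Id\end{pmatrix}
\]
lies in $\Gamma_k$ exactly for $t$ in an open half-line. On this half-line $\sigma_k$ increases from $0$ to $\infty$ with positive derivative. Let $\mathsf t(\lambda,z,Q)$ be the value at which $\sigma_k=\binom nk$. The function $\mathsf t$ is smooth and $O(m)$-invariant.

\smallskip
\emph{Step 1: placing the path on the sphere.} Translate the interval $[s_1,s_2]$ of Lemma~\ref{path} far to the left, where $\cos r$ is close to $1$. Then $s_2<0$ and
\begin{equation}
\label{Ytilde}
\cos r\,(G(X)\Id-X)-\dot X\in\C^\circ,
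\end{equation}
and this matrix is positive definite near $s_2$. Put $\lambda=G(X)$, and let $X^\circ$ be the traceless part of $X$. Choose $\zeta\in C_c^\infty(s_1,s_2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on the support of $X^\circ$.

Fix $o\in\s^m$ and an orthonormal frame on $\s^m\setminus\{o\}$. By means of this frame we regard $X^\circ(s)$ as a tensor field. It must be cut off near $o$, and $\alpha_1$ will compensate for the resulting error. For $0<\delta,\rho<1$, let
\[
\phi(\theta)=\delta\sqrt{\rho^2+|\theta-o|^2},\qquad\theta\in\s^m\subset\R^{m+1}.
\]
This is the restriction of a convex function with gradient at most $\delta$. Hence $\|\phi\|_{C^1}\leq4\delta$ and $D^2\phi\geq-\delta\Id$, while $D^2\phi(o)=(\delta/\rho)\Id$. Let $\chi:\s^m\to[0,1]$ be smooth and vanish near $o$. On $[s_1,s_2]\times\s^m$ set
\begin{gather*}
\alpha_1=-\zeta\phi,\qquad B_{00}=\lambda-2\alpha_1\cos r-\dot\alpha_1,\qquad B_{0*}=-D\alpha_1,\\
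B^\top=\chi X^\circ+\mathsf t(B_{00},B_{0*},\chi X^\circ)\Id .
\end{gather*}
This makes sense for small $\delta$, since $\lambda>0$ when $k=n$.

The right side of \eqref{radial} is now $\mathcal Y+\zeta D^2\phi$, where $\mathcal Y=\cos r\,(B_{00}\Id-B^\top)-\dot B^\top$. The matrix $\mathcal Y$ involves no derivatives of $\chi$ and no second derivatives of $\phi$. So $\mathcal Y\geq-C_0\Id$, with $C_0$ independent of $\rho$, of $\chi$ and of small $\delta$. Where $\chi=1$, and also for $s$ outside the support of $X^\circ$, $\mathcal Y$ differs from \eqref{Ytilde} by $O(\delta)$, uniformly in $\rho$ and $\chi$. Fix $\delta$ so small that $\mathcal Y-\delta\Id\in\C^\circ$ at such points. Next fix $\rho$ with $\delta/\rho>C_0$. Finally choose $\chi$ equal to $1$ outside a neighborhood of $o$ on which $D^2\phi>C_0\Id$. At the remaining points $\zeta=1$ and $\mathcal Y+D^2\phi>0$. Thus the right side of \eqref{radial} lies in $\C^\circ$ everywhere.

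\smallskip
\emph{Step 2: restoring the round cross section.} We extend $B$ to an interval $[s_0,s_2]$ in such a way that
\begin{equation}
\label{closing}
\int_{s_0}^{s_2}(B^\top+2\alpha_1\cos r\,\Id)\,ds\quad\text{is a constant multiple of $\Id$ on }\s^m .
\end{equation}
For $s\leq s_1$ take $\alpha_1=0$, $B_{0*}=0$ and $B_{00}=\lambda=G(\frac12\Id)>\frac12$. Take
\[
B^\top=Q+\mathsf t(\lambda,0,Q)\Id,
\]
with a traceless field $Q(s,\theta)$ to be chosen. If $Q$ and $\dot Q$ are small, the right side of \eqref{radial} is positive definite. We have the expansion
\[
\sigma_j(t\Id+Q)=\binom mjt^j-\frac12\binom{m-2}{j-2}t^{j-2}|Q|^2+O(|Q|^3).
\]
Since $m\geq2$ and $2\leq k\leq m+1$, it shows that $\mathsf t(\lambda,0,Q)>\frac12$ for small $Q\neq0$.

Let $Q_*$ be the traceless part of the integral in \eqref{closing} taken over $[s_1,s_2]$. Choose $\beta\in C_c^\infty(-1,0)$ with $\int\beta=1$, and a large number $T_0$. Put $s'=s_1-T_0$, and on $[s',s_1]$ set
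\[
Q=-T_0^{-1}\beta\big((s-s_1)/T_0\big)Q_* .
\]
The integral over $[s',s_2]$ is then $y(\theta)\Id$ for some smooth function $y$.

Now take finitely many small traceless tensor fields $Q_j$ on $\s^m$ with no common zero. Take nonzero functions $\beta_j\in C_c^\infty(-1,0)$ with disjoint supports, $|\beta_j|\leq1$ and $\int\beta_j=0$. For a positive function $T(\theta)$ and $s\leq s'$, set
\[
Q=\sum_j\beta_j\big((s-s')/T(\theta)\big)Q_j(\theta).
\]
Then
\[
\int_{-\infty}^{s'}(B^\top-\tfrac12\Id)\,ds=T(\theta)\,\omega(\theta)\Id,
\]
where $\omega$ is smooth, positive and independent of $T$. Choose $T=(C_1-y)/\omega$, with the constant $C_1$ so large that $T>0$ and $\dot Q$ is small. Then \eqref{closing} holds for any $s_0$ to the left of the support of $Q$.

Let $r_0<r_2<\pi/2$ correspond to $s_0$ and $s_2$. We call $[r_0,r_2]\times\s^m$ the belt. On it, $B$ and $\alpha_1$ are now fixed.

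\smallskip
\emph{Step 3: the polar caps.} On $[0,r_0]$ and on $[r_2,\pi]$ we take $\alpha_1=0$ and $B=\lambda\oplus\mu\Id$, where $\mu=\mu(r)>0$ and $\lambda=G(\mu\Id)$. By \eqref{radial} and \eqref{Gmu}, the radial curvature $e$ is determined by
\begin{equation}
\label{mass}
\partial_r\big((\mu^k-1)\sin^nr\big)=-k\mu^{k-1}e\sin^{n+1}r .
\end{equation}
Call $\mu$ \emph{admissible} on a cap if it has the following three properties. It continues the belt data smoothly. The left side of \eqref{mass} is negative away from the pole. Near the pole, $\mu^k-1$ equals $-cr^2$ or $c(\pi-r)^2$, respectively, for some $c>0$. For admissible $\mu$ we have $e>0$ on the closed cap.

Admissible functions exist, because $\mu=\frac12$ near $r_0$, while $\mu>1$ and $e>0$ near $r_2$. Their $k$-th powers form a convex set. The numbers
\[
\Theta_-=\int_0^{r_0}2e\sin r\cos r\,dr,\qquad\Theta_+=-\int_{r_2}^\pi2e\sin r\cos r\,dr
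\]
vary continuously along segments in these sets. They are also unbounded above. Indeed, we may keep $\mu$ equal to a fixed constant different from $1$ on $[\varrho,r_0]$, or on $[3\pi/4,\pi-\varrho]$, and then let it tend monotonically to $1$ at the pole. On such an interval $e\sin^2r$ is a fixed positive multiple of $|\cos r|$, so the integral diverges as $\varrho\to0$. Therefore each of $\Theta_\pm$ takes all sufficiently large values.

Given two admissible caps, $\lambda$ is defined on $[0,\pi]$. Put
\[
v_0=\frac12\int_0^\pi\lambda\sin r\,dr,\qquad
\alpha_0(r)=\frac1{\sin^2r}\int_0^r(v_0-\lambda(t))\sin t\,dt,\qquad\alpha=\alpha_0+\alpha_1 .
\]
The first two equations in \eqref{B} then hold. Define $\eta$ by the third, with $\eta=\alpha_0(0)\Id$ at $r=0$. By \eqref{closing}, $\eta$ has the form $\varphi(r)\Id$ on both caps. The function $\alpha_0$ is smooth and even about each pole, and $v_0-2\alpha_0\cos r=1=\mu$ at the poles. Hence $\varphi$ is smooth and even about each pole too. Consequently $\mathfrak b$ is smooth at a pole exactly when $\alpha=\varphi$ there, that is, when $\Theta=0$ there. This holds at $r=0$ by construction. By \eqref{Theta},
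\[
\Theta(r_0)=\Theta_-,\qquad\Theta(\pi)=\Theta(r_2)-\Theta_+ .
\]

Fix one reference pair of caps, and mark its quantities with a star. For any other pair, $\mathfrak b-\mathfrak b^*$ is rotationally symmetric on the belt, and $B=B^*$ there. By Lemma~\ref{formulas} and linearity, the difference has $e=0$ and constant $\Theta$, equal to $\Omega:=\Theta_--\Theta_-^*$. Thus, on the belt,
\begin{equation}
\label{boost}
\E(v\wedge\xi)=\E^*(v\wedge\xi)+\frac\Omega{\sin^2r}\,|v^\top\wedge\xi^\top|^2,
\end{equation}
where $\top$ denotes projection onto $\partial_r^\perp$. In particular, $\Theta(r_2)=\Theta^*(r_2)+\Omega$ does not depend on the second cap. For every large $\Omega$ we can therefore choose the first cap to produce $\Omega$, and then the second so that $\Theta_+=\Theta(r_2)>0$. Then $\mathfrak b$ is smooth on $\s^n$, and (1) and (2) hold.

\smallskip
\emph{Step 4: the curvature in all directions.} On the caps $e>0$, so $\Theta$ increases for $r<\pi/2$ and decreases for $r>\pi/2$. It vanishes at the poles and is positive at $r_2$, so it is positive on both caps away from the poles. At the poles $\E_v=e\Id$ by symmetry. Hence $\E_v>0$ on the caps.

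On the belt, $\E_{\partial_r}$ does not depend on $\Omega$, and by Steps 1 and 2 it ranges in a compact subset of $\C^\circ$. Up to sign, a unit vector is $v=\cos t\,\partial_r+\sin t\,e_1$, where $0\leq t\leq\pi/2$ and $e_1\perp\partial_r$ is a unit vector. Let $\iota:\partial_r^\perp\to v^\perp$ be the rotation by the angle $t$ in the plane of $\partial_r$ and $e_1$. For $\xi=\xi_1e_1+\xi'\in\partial_r^\perp$ with $\xi'\perp e_1$,
\[
v\wedge\iota\xi=\partial_r\wedge\xi+(\cos t-1)\,\partial_r\wedge\xi'+\sin t\,e_1\wedge\xi' .
\]
By \eqref{boost}, with a constant $C$ which depends only on $\E^*$,
\begin{align*}
\E(v\wedge\iota\xi)&\geq\E(\partial_r\wedge\xi)-C\sin t\,|\xi||\xi'|+\Omega\sin^2t\,|\xi'|^2\\
&\geq\E(\partial_r\wedge\xi)-\frac{C^2}{4\Omega}|\xi|^2 .
\end{align*}
For large $\Omega$ this proves (3).
\end{proof}

\section{Optimality of the $k$-th null convergence condition}
\label{s7}

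\begin{theorem}
\label{sharp}
Let $n\geq3$ and $2\leq k\leq n$, and let $\C\subset\Sym(n-1)$ be a curvature cone not contained in $\Gk$. Every $C^\infty$ neighborhood of the round metric of $\s^n$ contains a metric $g$ with the following properties.
\begin{enumerate}
\item All tidal operators of $-\R\times_{\cosh}(\s^n,g)$ lie in the interior of $\C$.
\item This spacetime contains a smooth compact embedded spacelike hypersurface with positive constant $H_k$ which has an elliptic point and is not totally umbilical.
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{main}, this answers the question of the Introduction.

\begin{corollary}
Let $n\geq3$, $2\leq k\leq n$, and let $\C$ be a curvature cone. The conclusion of Theorem~\ref{main} holds in all spatially closed GRW spacetimes of dimension $n+1$ with tidal operators in $\C$ if and only if $\C\subset\Gk$. In particular, the NCC is never sufficient, and for $k\leq n-1$ neither is the $(k-1)$-NCC.
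\end{corollary}

\begin{proof}[Proof of Theorem~\ref{sharp}]
For $f=\cosh t$ we have $\psi=\cos\tau$ and $ff''-f'^2=1$. Take $\mathfrak b$, $v_0$ and $B$ from Proposition~\ref{linear}. Let $\mathfrak b_1,\ldots,\mathfrak b_p$ be smooth symmetric tensors, to be chosen below. For small $\ep$, small $z\in\R^p$, and $v$ near $v_0$ in $C^{2,1/2}(\s^n)$, consider
\[
g=g_0+\ep\Big(\mathfrak b+\sum z_j\mathfrak b_j\Big),\qquad u=\ep w+\ep^2v .
\]
By \eqref{shape}, the graph of $u$ has $W=\hess_gu+u\Id$, up to terms of order at least three in the $2$-jet of $u$. Since $\hess_{g_0}w+w\Id=0$, we may write $W=\ep^2\Phi(\ep,v,z)$. Here $\Phi$ depends smoothly on $\ep$, $z$ and the $2$-jet of $v$, also at $\ep=0$, and
\[
\Phi(0,v,z)=\hess_{g_0}v+v\Id+\mathcal L\Big(\mathfrak b+\sum z_j\mathfrak b_j\Big).
\]
Thus $(0,v_0,0)$ solves the equation $\sigma_k(\Phi)=\binom nk$ in $C^{0,1/2}(\s^n)$.

With $P=P_{k-1}(B)>0$, the linearization in $(v,z)$ at this solution is
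\begin{equation}
\label{lin}
(\hat v,\hat z)\longmapsto\tr\big(P(\hess_{g_0}\hat v+\hat v\Id)\big)+\sum\hat z_j\tr(P\mathcal L\mathfrak b_j).
\end{equation}
The first term is an elliptic operator with smooth coefficients. Its range is the $L^2$-annihilator of a finite-dimensional space $\mathcal K$ of smooth functions. Let $\varphi$ be a smooth function on $\s^n$ vanishing near the poles. By \eqref{B}, $\mathcal L(2\varphi\sin^2r\,g_{\s^m})=\dot\varphi\,\Pi$, where $\Pi$ is the projection onto $\partial_r^\perp$. Suppose that $\rho\in\mathcal K$ is orthogonal to $\dot\varphi\tr(P\Pi)$ for all such $\varphi$. Integration by parts shows that $\rho\tr(P\Pi)\sin^nr$ does not depend on $r$. This function tends to zero at the poles, so $\rho=0$. Hence finitely many tensors $\mathfrak b_j$ of this form make \eqref{lin} surjective. Its kernel is finite-dimensional.

The implicit function theorem now gives solutions $(v_\ep,z_\ep)$ which converge to $(v_0,0)$ as $\ep\to0$. For small $\ep>0$ the graph of $u$ is spacelike and has $H_k=\ep^{2k}$, and $\ep^{-2}W$ is uniformly close to $B$. So $W\in\Gamma_k$, the poles are elliptic points, and the graph is not totally umbilical. The equation is elliptic at this solution, and hence $u$ is smooth by Schauder theory.

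Finally, $(g-g_0)/\ep\to\mathfrak b$ in $C^\infty$. By \eqref{tidal}, the tidal operators are positive multiples of the operators $R^g_\xi-\Id$, where $\xi$ is a $g$-unit vector. In orthonormal frames these equal $\ep(\E_\xi+o(1))$, uniformly in $\xi$. By Proposition~\ref{linear}(3) and compactness, they lie in $\C^\circ$ for small $\ep>0$.
\end{proof}

\end{document}
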